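\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S_+}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{The error term of repeated games\\ and martingale control on the Skorokhod space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
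\maketitle

\begin{abstract}
The value of an $n$-stage zero-sum game with incomplete information on one side converges to $\Cav u$, with an error of order at most $n^{-1/2}$. Convergence of the rescaled error has been known only for special classes of games. We prove it for every game with two states. We also prove it for any number of states when the optimal strategies of the uninformed player in the non-revealing game depend continuously on the belief, in particular when they are unique. The limit is the value of a control problem over c\`adl\`ag martingales, and the same problem governs the discounted games. The proof combines tightness in the $S$-topology with dynamic programming along semialgebraic strata.

\vspace{3mm}
\noindent{\bf Key words.} \textit{incomplete information, error term, $S$-topology, dynamic programming}

\vspace{2mm}
\noindent{\bf AMS subject classification.} 91A20, 91A27, 60G44, 60B10, 93E20
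\end{abstract}

\section{Introduction}

The repeated games of Aumann \& Maschler \cite{AM} describe how a player should use private information when using it also discloses it. A state $k$ is drawn from a finite set according to a law $p$, and is told to Player 1 only. The zero-sum matrix game $A^k$ is then played $n$ times, the actions being observed and the payoffs not. Let $v_n(p)$ be the value for the average payoff, $u(p)$ the value of the non-revealing game $\sum_kp^kA^k$, and $\Cav u$ the least concave majorant of $u$. Then
\[
0\le v_n(p)-\Cav u(p)\le C/\sqrt n .
\]
The difference is called the \textit{error term}, and Zamir \cite{Zamir} showed that the order $n^{-1/2}$ is attained. This raises the question of the existence and of the value of
\begin{equation}\label{eq:question}
\lim_{n\to\infty}\sqrt n\,\big(v_n(p)-\Cav u(p)\big).
\end{equation}

Mertens \& Zamir \cite{MZ76} found that, in Zamir's game, the limit is the normal density evaluated at its $p$-quantile. They later treated all $2\times2$ games with two states \cite{MZ95}. De Meyer \cite{DM1,DM2,DM3} explained the normal law by duality and the central limit theorem, for a class of games in which $u\equiv0$ and Player 1 has a fixed completely mixed optimal strategy. De Meyer \cite{DM4} and Gensbittel \cite{Gensbittel} obtained martingale control problems as limits of market games, where the gain from a revelation is invariant under translations of the belief. Sandomirskiy \cite{Sandomirskiy} proved that $n^{-1/2}$ is the exact order for non-degenerate games with $u\equiv0$. A related limit for prediction with expert advice is due to Drenska \& Kohn \cite{DK}. The general theory is presented in Mertens, Sorin \& Zamir \cite{MSZ}. To our knowledge, the existence of \eqref{eq:question} for arbitrary finite action sets has remained open even with two states.

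In a general game, Player 1 has to keep the belief of his opponent close to the contact set $\{u=\Cav u\}$. This set may be disconnected, curved or singular, and the gain from a small revelation is a discontinuous function of the belief. The limiting beliefs must then be allowed to jump, and no modulus of continuity is available for the discrete ones. Guo, Tan \& Touzi \cite{GTT} met the same lack of tightness in martingale transport. They overcame it by working on the Skorokhod space with the $S$-topology of Jakubowski \cite{Jakubowski}, and completed the argument by dynamic programming. We follow this plan. Weak compactness of belief martingales, in the topology of Meyer \& Zheng, also appears in Cardaliaguet \& Rainer \cite{CR} and in \cite{Gensbittel}.

Our main result identifies \eqref{eq:question} with
\[
\Psi(p)=\sup\ \E\int_0^1h(X_t,c_t)\,dt .
\]
The supremum is over the c\`adl\`ag martingales that are optimal at first order, $c$ is the density of their continuous quadratic variation, and $h$ is computed from the optimal strategies of the non-revealing game. The lower bound holds for every game. The upper bound requires that the set of optimal strategies of Player 2 be lower semicontinuous at all but finitely many contact points. With two states this is automatic, so that \eqref{eq:question} always exists, and $\Psi$ solves an explicit equation
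\[
-\Psi\,\Psi''=\sigma^2 .
\]
The normal law of Mertens \& Zamir is the case of a constant $\sigma$. With three or more states, the condition cannot be removed from our formula, and we do not decide whether \eqref{eq:question} exists when it fails.

Section 2 introduces the games and the control problem, and Section 3 states the results. The upper bound is proved in Section 4 and the lower bound in Section 5. The Appendix contains two technical proofs.

\section{Repeated games and martingale control}

We write $\Delta(S)$ for the set of probability measures on a finite set $S$, $\Sp$ for the non-negative symmetric matrices of the relevant size, and $s:s':=\tr(ss')$. The constant $C$ may change from line to line.

\subsection{The game and its error term}

Let $K$, $I$, $J$ be the finite sets of states and of actions of the two players, and let $\Delta:=\Delta(K)$. Player 1 maximizes. Put
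\[
a_{ij}:=(A^k_{ij})_{k\in K}\in\R^K,\qquad a_i(y):=\sum_jy_ja_{ij}\quad\text{for }y\in\Delta(J).
\]
The matrix game $(p\cdot a_{ij})$ has value $u(p)$ and sets of optimal strategies $O_1(p)\subseteq\Delta(I)$ and $O_2(p)\subseteq\Delta(J)$. Both correspondences have closed graphs.

An \textit{evaluation} is a finite sequence $\theta=(\theta_1,\dots,\theta_n)$ of positive numbers. Its Euclidean norm is $|\theta|$, its \textit{mesh} is $\delta(\theta):=\max_l\theta_l/|\theta|$, and $\theta^+:=(\theta_2,\dots,\theta_n)$. Let $V_\theta(p)$ be the value of the repeated game in which stage $l$ has weight $\theta_l$, with $V_\emptyset=0$. The normalized error term is
\[
\Ec_\theta(p):=\frac1{|\theta|}\Big(V_\theta(p)-\Cav u(p)\sum_l\theta_l\Big).
\]
We use three classical facts, see \cite[Chapter V]{MSZ}. The function $V_\theta$ is concave and continuous. It satisfies the recursive formula
\begin{equation}\label{eq:rec}
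V_\theta(p)=\max\Big\{\theta_1\min_j\sum_ix_i\,p_i\cdot a_{ij}+\sum_ix_iV_{\theta^+}(p_i)\Big\},
\end{equation}
where the maximum is over $x\in\Delta(I)$ and $(p_i)\in\Delta^I$ such that $\sum_ix_ip_i=p$. Finally,
\begin{equation}\label{eq:AM}
0\le\Ec_\theta\le C .
\end{equation}
(The upper bound follows from \eqref{eq:rec} and the Cauchy--Schwarz inequality, as for equal weights.) By \eqref{eq:rec} and Jensen's inequality, every random pair $(\iota,P)$ in $I\times\Delta$ with $\E[P]=p$ satisfies
\begin{equation}\label{eq:dpp}
V_\theta(p)\ge\theta_1\min_j\E[P\cdot a_{\iota j}]+\E[V_{\theta^+}(P)].
\end{equation}

\subsection{The control problem}

For $c\in\Sp$, let $B(c)$ be the set of pairs $(x,m)\in\Delta(I)\times(\R^K)^I$ such that
\[
m_i=0\text{ whenever }x_i=0,\qquad\sum_im_i=0,\qquad\sum_{i:\,x_i>0}\frac{m_im_i^\top}{x_i}\le c .
\]
This set is compact. Here $x$ is the law of the action, and $m_i/x_i$ is the rescaled change of the belief after action $i$. Define
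\begin{align*}
R(p,m)&:=\min_{y\in O_2(p)}\sum_im_i\cdot a_i(y),\\
h(p,c)&:=\max\big\{R(p,m):(x,m)\in B(c),\ x\in O_1(p)\big\}.
\end{align*}
The next lemma is proved in Appendix \ref{app:h}.

\begin{Lemma}\label{lem:h}
{\rm(i)} The function $h$ is Borel and non-negative. Moreover $h(p,\lambda^2c)=\lambda h(p,c)$ for $\lambda\ge0$, and $|h(p,c)-h(p,c')|\le C|c-c'|^{1/2}$.

\noindent{\rm(ii)} If $O_1$ and $O_2$ are continuous on $\Sigma\subseteq\Delta$, then $h$ is continuous on $\Sigma\times\Sp$.
\end{Lemma}

For a c\`adl\`ag martingale $X$, we denote by $c$ a predictable density of the absolutely continuous part of $d\langle X^c\rangle$. Since the quadratic variation can be computed path by path \cite{Karandikar}, $c$ is a functional of $X$ which does not depend on its law.

\begin{Definition}
Let $\Mc(p)$ be the set of laws on the Skorokhod space $\mathbb D([0,1],\Delta)$ under which the canonical process $X$ is a martingale with mean $p$, and $\E[u(X_t)]=\Cav u(p)$ for all $t\in[0,1)$. Set
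\begin{equation}\label{eq:Psi}
\Psi(p):=\sup_{\Mc(p)}\ \E\int_0^1h(X_t,c_t)\,dt .
\end{equation}
\end{Definition}

The set $\Mc(p)$ contains a martingale that is constant in time, so it is not empty. The variable $X_0$ may be random, because a jump near time $0$ can reach time $0$ in the limit, as observed in \cite{GTT}.

\section{Main results}

\subsection{Preliminaries}

We need the following consequence of \cite{Jakubowski}, see also \cite[Section 3.1 and Appendix A.1]{GTT}.

\begin{Theorem}[Jakubowski]\label{th:J}
Any sequence of $\Delta$-valued c\`adl\`ag martingales on $[0,1]$ is $S$-tight. Along a subsequence there are copies $X^n$, defined on one probability space, which converge almost surely in the $S$-topology to a c\`adl\`ag martingale $X$. In particular $\E\int_0^1|X^n_t-X_t|^2dt\to0$.
\end{Theorem}

Let $\gamma(p)$ be the largest number in $(0,1]$ such that
\begin{equation}\label{eq:hoffman}
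\max_i\,p\cdot a_i(y)-u(p)\ge\gamma(p)\dist\big(y,O_2(p)\big)\quad\text{for all }y\in\Delta(J).
\end{equation}
It exists by Hoffman's error bound for linear inequalities \cite{Hoffman}.

\begin{Lemma}\label{lem:strata}
Every semialgebraic subset of $\Delta$ is the union of a finite set and of finitely many smooth submanifolds of positive dimension, on each of which $O_1$, $O_2$ and $\gamma$ are continuous.
\end{Lemma}

\begin{proof}
The functions $u$ and $\gamma$ are semialgebraic, by the Tarski--Seidenberg theorem. The polytopes $O_1(p)$ and $O_2(p)$ have a bounded number of vertices. Listing these in lexicographic order, and repeating the last one if necessary, gives finitely many semialgebraic functions of $p$. The set can be partitioned into finitely many semialgebraic sets on which all these functions are continuous \cite[Chapter 3]{vdD}. Each of them is a finite union of smooth semialgebraic submanifolds \cite[Proposition 2.9.10]{BCR}.
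\end{proof}

\subsection{Convergence of the error term}

\begin{Assumption}\label{ass}
The correspondence $O_2$, defined on $\Delta$, is lower semicontinuous at all but finitely many points of $\{u=\Cav u\}$.
\end{Assumption}

\begin{Remark}\label{rem:ass}
(i) The assumption holds if $O_2(p)$ is a singleton at every contact point, since $O_2$ has a closed graph. Nothing is required of $O_1$ or of the shape of the contact set.

\noindent(ii) It holds for every game with two states, by Lemma \ref{lem:strata} applied to the segment $\Delta$.
\end{Remark}

\begin{Theorem}\label{th:main}
Let $p\in\Delta$.

\noindent{\rm(i)} For every game, $\liminf_{\delta(\theta)\to0}\Ec_\theta(p)\ge\Psi(p)$.

\noindent{\rm(ii)} Under Assumption \ref{ass}, $\lim_{\delta(\theta)\to0}\Ec_\theta(p)=\Psi(p)$, and the supremum in \eqref{eq:Psi} is attained.
\end{Theorem}

Let $v_\lambda$ be the value for the weights $\lambda(1-\lambda)^{l-1}$, $l\ge1$. Their Euclidean norm is $\sqrt{\lambda/(2-\lambda)}$, and they can be truncated with an arbitrarily small error. Hence, under Assumption \ref{ass},
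\[
\lim_{n\to\infty}\sqrt n\,(v_n-\Cav u)=\Psi
\qquad\text{and}\qquad
\lim_{\lambda\to0}\frac{v_\lambda-\Cav u}{\sqrt\lambda}=\frac\Psi{\sqrt2}.
\]

Our examples are built from Zamir's game
\[
G^1=\begin{pmatrix}3&-1\\-3&1\end{pmatrix},\qquad
G^2=\begin{pmatrix}2&-2\\-2&2\end{pmatrix}.
\]
If state 1 has probability $q$, its non-revealing game has value $0$, with unique optimal strategies $(\frac12,\frac12)$ and $(\frac{2-q}4,\frac{2+q}4)$. The first example shows that (ii) fails without Assumption \ref{ass}.

\begin{Example}\label{ex:three}
Let $K=J=\{1,2,3\}$, and let Player 1 choose $(i,r)\in\{1,2\}^2$. Against $j\le2$, the payoff is $G^k_{ij}-\one_{r=2}$ in the states $k\le2$, and $-\one_{r=1}$ in state 3. Against $j=3$, it is $\one_{k=3}$. Then $u(p)=-\min(p^3,1-p^3)$ and $\Cav u=0$. The contact set consists of the edge $\{p^3=0\}$ and the opposite vertex. On the edge, the column $j=3$ is optimal and its payoff does not depend on the row, so $h=0$. Therefore $\Psi\equiv0$.

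Start from the uniform law and fix $\eta:=1/20$. Player 1 splits the belief between the third vertex and the point with $p^1=p^2$ and $p^3=\eta/\sqrt n$. From the latter he plays $r=1$ and a uniform $i$, moving $q=p^1/(p^1+p^2)$ by $\pm3\eta/\sqrt n$ according to $i$. For large $n$ this earns $\eta/\sqrt n$ per stage. If $|q-\frac12|$ reaches $\frac14$, he switches to a strategy which guarantees $0$. By Doob's inequality this has probability at most $144\eta^2<\frac12$. Thus $\sqrt n\,v_n\ge\eta/3$ for large $n$.
\end{Example}

\subsection{Games with two states}

We identify $\Delta$ with $[0,1]$ through the probability of state 1. Let $\mathrm{Var}_x$ denote the variance of a vector of $\R^I$ under $x\in\Delta(I)$, and put
\[
\sigma^2(p):=\one_{\{u(p)=\Cav u(p)\}}\max_{x\in O_1(p)}\ \min_{y\in O_2(p)}\mathrm{Var}_x\big(A^1y-A^2y\big).
\]

\begin{Theorem}\label{th:two}
For every game with two states, $\Ec_\theta\to\Psi$ pointwise as $\delta(\theta)\to0$. On each maximal interval $[\alpha,\beta]$, $\alpha<\beta$, on which $\Cav u$ is affine, $\Psi$ is the unique continuous concave function, with a locally absolutely continuous derivative in $(\alpha,\beta)$, such that
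\begin{equation}\label{eq:ode}
-\Psi\Psi''=\sigma^2\ \text{ a.e.},\qquad\Psi(\alpha)=\Psi(\beta)=0 .
\end{equation}
Outside these intervals $\Psi=0$.
\end{Theorem}

\begin{Example}
In Zamir's game $\sigma\equiv1$, and \eqref{eq:ode} gives back the limit $\phi(p)$ of \cite{MZ76}, the normal density at its $p$-quantile.

Now let Player 1 also choose $r\in\{1,2\}$, and add a third column whose expected payoff is $\frac13-p$ if $r=1$ and $p-\frac23$ if $r=2$. Then $\Cav u=0$, the contact set is $[0,\frac13]\cup[\frac23,1]$, and $\sigma=1$ in its interior. Hence
\[
\Psi(p)=\tfrac23\,\phi\Big(\tfrac32\min\big(p,\tfrac13,1-p\big)\Big).
\]
For $0<p<\frac13$ this exceeds the value $\frac13\phi(3p)$ available to a martingale confined to $[0,\frac13]$.
\end{Example}

\section{The upper bound}

Fix $p_0\in\Delta$. Deleting the states of probability zero preserves Assumption \ref{ass}, so we may suppose that $p_0$ has full support. There is then $\ell\in\R^K$ such that $\ell\cdot p\ge u(p)$ on $\Delta$ and $\ell\cdot p_0=\Cav u(p_0)$. Subtracting $\ell^k$ from $A^k$ leaves $O_1$, $O_2$, $h$, $\Ec_\theta$ and $\Mc(p_0)$ unchanged. In Sections 4 and 5 we therefore assume that
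\[
u\le0,\qquad p_0\in\Gamma:=\mathrm{conv}\,Z=\{\Cav u=0\},\qquad\text{where }Z:=\{u=0\}.
\]
A martingale with mean $p_0$ has its law in $\Mc(p_0)$ if and only if $X_t\in Z$ for all $t<1$, almost surely. By homogeneity we only consider evaluations with $|\theta|=1$, so that $\Ec_\theta=V_\theta$ on $\Gamma$.

\subsection{The belief martingales}

Choose evaluations $\theta^n$ with $\delta_n:=\delta(\theta^n)\to0$, along which $V_{\theta^n}(p_0)$ tends to $\limsup_{\delta(\theta)\to0}V_\theta(p_0)$. We omit $n$ from the weights. For each stage $l$ and each reachable belief, select a maximizer $(x,(p_i))$ in \eqref{eq:rec}. This defines a Markov chain $(P_l)$, started at $p_0$, which is a martingale. Let $t_l:=\theta_1^2+\dots+\theta_l^2$. For $t\in[t_{l-1},t_l)$ set
\[
X^n_t:=P_{l-1},\qquad x^n_t:=x,\qquad m^n_{t,i}:=x_i\,(p_i-P_{l-1})/\theta_l,
\]
and let $X^n_1$ be the terminal belief. Both $x^n_t$ and $m^n_t$ are functions of $(t,X^n_t)$.

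\begin{Lemma}\label{lem:est}
For $j\in J$, $z\in\Delta$ and $\rho\in(0,1]$, we have:

\noindent{\rm(i)} $\E\int_0^1|m^n_t|^2dt\le1$ and $V_{\theta^n}(p_0)\le\E\int_0^1R(X^n_t,m^n_t)\,dt$;

\noindent{\rm(ii)} $\E\int_0^1\big(\sum_ix^n_{t,i}\,X^n_t\cdot a_{ij}\big)^-dt\le C\delta_n$;

\noindent{\rm(iii)} $\E\int_0^1\one_{\{|X^n_t-z|\le\rho\}}|m^n_t|\,dt\le C(\delta_n+\sqrt\rho)$.
\end{Lemma}

\begin{proof}
(i) Let $D_l:=P_l-P_{l-1}$. The first integral is at most $\sum_l\E|D_l|^2\le1$. By \eqref{eq:rec}, $V_{\theta^n}(p_0)=\sum_l\theta_l\E[g_l]$, where
\[
g_l=\min_{y\in\Delta(J)}\Big\{\sum_ix_i\,P_{l-1}\cdot a_i(y)+\theta_l\sum_im_i\cdot a_i(y)\Big\}.
\]
For $y\in O_2(P_{l-1})$ the first sum is at most $u(P_{l-1})\le0$. Hence $g_l\le\theta_lR(P_{l-1},m)$.

(ii) Put $b_l:=\min_j\sum_ix_iP_{l-1}\cdot a_{ij}\le0$. Then $g_l\le b_l+C\theta_l|m|$. Since $V_{\theta^n}(p_0)\ge0$, (i) gives $\sum_l\theta_l\E|b_l|\le C$. Thus $\sum_l\theta_l^2\E|b_l|\le C\delta_n$.

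(iii) The convex function $g(p):=(|p-z|^2+\rho^2)^{1/2}$ has a Hessian bounded below by $(C\rho)^{-1}\mathrm{Id}$ on $\{|p-z|\le2\rho\}$. By convexity it follows that, for $|p-z|\le\rho$,
\[
g(p+D)-g(p)-\nabla g(p)\cdot D\ge C^{-1}\min\big(|D|^2/\rho,\,|D|\big).
\]
With $H_l:=\one_{\{|P_{l-1}-z|\le\rho\}}$, this yields $\sum_l\E[H_l\min(|D_l|^2/\rho,|D_l|)]\le C$. The integral in (iii) is at most $\sum_l\theta_l\E[H_l|D_l|]$. The increments with $|D_l|>\rho$ contribute at most $C\delta_n$. The others contribute at most $C\sqrt\rho$, by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Identification of the limit}

By Theorem \ref{th:J}, we may assume that $X^n\to X$ in $L^2(dt\otimes d\mathbb P)$, and that $X^n_t\to X_t$ almost surely for all $t$ in a set $\mathbb T$ of full Lebesgue measure. We use the usual augmentation of the filtration of $X$. Along a further subsequence, $(x^n,m^n)$ converges weakly in $L^2(dt\otimes d\mathbb P)$. Let $(x,m)$ be the orthogonal projection of the limit onto the predictable processes. Then
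\begin{equation}\label{eq:weak}
\E\int_0^1H^n_t\cdot(x^n_t,m^n_t)\,dt\longrightarrow\E\int_0^1H_t\cdot(x_t,m_t)\,dt
\end{equation}
whenever $H^n\to H$ in $L^2$ and $H$ is a.e. equal to a predictable process. In particular $x_t\in\Delta(I)$ and $\sum_im_{t,i}=0$ a.e.

\begin{Proposition}\label{prop:limit}
The law of $X$ belongs to $\Mc(p_0)$. Moreover $x_t\in O_1(X_t)$ and $(x_t,m_t)\in B(c_t)$, $dt\otimes d\mathbb P$-a.e.
\end{Proposition}

\begin{proof}
(i) Lemma \ref{lem:est} (ii) and \eqref{eq:weak} give $\sum_ix_{t,i}X_t\cdot a_{ij}\ge0$ a.e., for every $j$. As $u\le0$, this means that $X_t\in Z$ and $x_t\in O_1(X_t)$ a.e. By right-continuity, $X_t\in Z$ for all $t<1$. Clearly $X$ has mean $p_0$.

(ii) Fix $e\in\R^K$, $b\in\R^I$ and a smooth convex function $f$ on $\R$. Put $N:=e\cdot X$ and
\[
\Lambda(x,m):=\sum_i\big(b_i\,e\cdot m_i-\tfrac12b_i^2x_i\big).
\]
At stage $l$, bound $f(e\cdot p_i)$ from below by the tangent to $f$ at $e\cdot P_{l-1}+\theta_lb_i$. Since $\sum_im_i=0$, Taylor's formula gives
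\[
\sum_ix_if(e\cdot p_i)-f(e\cdot P_{l-1})\ge\theta_l^2f''(e\cdot P_{l-1})\Lambda(x,m)-C\theta_l^3(1+|m|).
\]
Let $s<t$ belong to $\mathbb T$. Sum over the stages completed in $(s,t]$, and multiply by a non-negative continuous function of finitely many $X^n_r$, $r\in\mathbb T\cap[0,s]$. The errors, including those from the two incomplete stages, tend to $0$ in $L^1$ by Lemma \ref{lem:est} (i). By \eqref{eq:weak} and right-continuity,
\[
f(N_t)-\int_0^tf''(N_s)\Lambda(x_s,m_s)\,ds
\]
is a submartingale on $[0,1)$.

(iii) Let $\nu_t(dz)\,dt$ be the part of the compensator of the jumps of $N$ which is absolutely continuous in time. Then $\int z^2\nu_t(dz)<\infty$ a.e. Comparing (ii) with It\^o's formula, we obtain, a.e.,
\begin{multline*}
f''(N_t)\big(\Lambda(x_t,m_t)-\tfrac12e^\top c_te\big)\\
\le\int\big(f(N_t+z)-f(N_t)-f'(N_t)z\big)\nu_t(dz).
\end{multline*}
For rational $a$ and $\rho>0$, take $f$ with $\one_{[a-\rho,a+\rho]}\le f''\le\one_{[a-2\rho,a+2\rho]}$. The integrand is then at most $\min(z^2,4\rho|z|)$. Choose $a$ within $\rho$ of $N_t$ and let $\rho\to0$. This gives $2\Lambda(x_t,m_t)\le e^\top c_te$ a.e., simultaneously for all rational $b$ and $e$. Maximizing over $b$ shows that $(x_t,m_t)\in B(c_t)$.
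\end{proof}

\begin{Proposition}\label{prop:upper}
Under Assumption \ref{ass},
\[
\limsup_{\delta(\theta)\to0}V_\theta(p_0)\le\E\int_0^1h(X_t,c_t)\,dt\le\Psi(p_0).
\]
\end{Proposition}

\begin{proof}
Let $Z_0$ be the finite set of points of $Z$ at which $O_2$ is not lower semicontinuous. For $z\in Z_0$,
\[
\one_{\{X_t=z\}}\le\one_{\{|X^n_t-z|\le\rho\}}+\one_{\{|X^n_t-X_t|>\rho\}}.
\]
By Lemma \ref{lem:est} (i) and (iii), letting $n\to\infty$ and then $\rho\to0$,
\[
\E\int_0^1\one_{\{X_t\in Z_0\}}|m^n_t|\,dt\longrightarrow0 .
\]
Let $y_t$ be the minimizer of least norm in the definition of $R(X_{t-},m_t)$, and let $y^n_t$ be its projection onto $O_2(X^n_t)$. On $\{X_t\notin Z_0\}$ we have $y^n\to y$ in measure. Moreover $R(X^n_t,m^n_t)\le\sum_im^n_{t,i}\cdot a_i(y^n_t)$. Lemma \ref{lem:est} (i) and \eqref{eq:weak} now give
\[
\lim_nV_{\theta^n}(p_0)\le\E\int_0^1\one_{\{X_t\notin Z_0\}}R(X_t,m_t)\,dt .
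\]
We conclude by Proposition \ref{prop:limit} and $h\ge0$.
\end{proof}

\section{The lower bound}

Assumption \ref{ass} is not used in Sections 5.1--5.3. On $\Gamma$, define
\[
\psi:=\lim_{\delta\downarrow0}\ \inf\{V_\theta:|\theta|=1,\ \delta(\theta)\le\delta\}.
\]
This function is concave and Borel, and $0\le\psi\le C$ by \eqref{eq:AM}. We show that $\psi$ satisfies a differential inequality along each smooth piece of $Z$, and then that such inequalities dominate the control problem. The first step adapts the argument of Barles \& Souganidis \cite{BS}. The treatment of one stratum at a time is inspired by Bressan \& Hong \cite{BH}.

\subsection{Supersolutions}

Let $F$ be a face of $\Gamma$, possibly $\Gamma$ itself, of dimension $d\ge1$ and with relative interior $\ri F$. A \textit{chart} of $F$ is a map which reads, in some affine coordinates on the affine hull of $F$,
\[
\pi(q)=(q,f(q)),\qquad q\in U,
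\]
where $U\subseteq\R^r$ is open, $1\le r\le d$, $f$ is smooth, $\pi(U)\subseteq Z\cap\ri F$, and $O_1$, $O_2$, $\gamma$ are continuous on $\pi(U)$. Tangent vectors and their covariance matrices are read in $\R^K$ when they are inserted in $R$ or $h$.

The set $\Gamma$ is semialgebraic, and $F$ is its intersection with an affine space. By Lemma \ref{lem:strata}, $Z\cap\ri F$ is thus the union of a finite set and of the ranges of countably many charts.

For $s\in\Sp$ of size $r$, put
\[
h_\pi(q,s):=h\big(\pi(q),D\pi(q)\,s\,D\pi(q)^\top\big),\qquad\beta(q,s):=\tfrac12\,s:D^2\pi(q).
\]
By Lemma \ref{lem:h}, $h_\pi$ is continuous. If $w$ is concave on $F$, we denote its directional derivatives by $w'(p;\cdot)$. The function $w\circ\pi$ is locally semiconcave, so it is twice differentiable a.e. by Alexandrov's theorem. Set
\[
\mathcal L w(q,s):=\tfrac12\,s:D^2(w\circ\pi)(q)+w'\big(\pi(q);-\beta(q,s)\big).
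\]
The second term accounts for the jumps which a martingale needs in order to stay on a curved set.

\begin{Definition}
A \textit{supersolution} is a bounded concave Borel function $w:\Gamma\to\R_+$ such that, for every chart of every face and for a.e. $q\in U$,
\begin{equation}\label{eq:super}
\mathcal Lw(q,s)+h_\pi(q,s)\le\tfrac12\,w(\pi(q))\quad\text{for all }s\in\Sp .
\end{equation}
\end{Definition}

\subsection{Dynamic programming along a chart}

\begin{Proposition}\label{prop:super}
The function $\psi$ is a supersolution.
\end{Proposition}

\begin{proof}
Fix a chart, a point $\bar q$ at which $\psi\circ\pi$ is twice differentiable, $s\in\Sp$ and $\eta\in(0,1)$. Write $\bar p:=\pi(\bar q)$, $\bar\beta:=\beta(\bar q,s)$ and $\bar h:=h_\pi(\bar q,s)$.

The functions $V_\theta$ are concave and uniformly bounded on $F$, hence equi-Lipschitz on compact subsets of $\ri F$. On such sets we thus have $V_\theta\ge\psi-o(1)$ uniformly, as $\delta(\theta)\to0$.

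Let $\varphi$ be the second order Taylor polynomial of $\psi\circ\pi$ at $\bar q$, minus $\eta|q-\bar q|^2$. Choose a closed ball $Q\subset U$, centered at $\bar q$, on which $\psi\circ\pi-\varphi\ge\frac\eta2|q-\bar q|^2$. Then
\[
\mu(\theta):=\min_Q(V_\theta\circ\pi-\varphi)\quad\text{satisfies}\quad\liminf_{\delta(\theta)\to0}\mu(\theta)=0 .
\]

(i) \textit{Choice of the evaluations.} Let $\theta':=\theta^+/|\theta^+|$. We claim that for every $\tau>0$ there is an evaluation $\theta$ such that
\[
\delta(\theta)\le\tau,\qquad\mu(\theta)\le\tau,\qquad\mu(\theta')\ge\mu(\theta)-\tau\theta_1^2 .
\]
Suppose that this fails for some $\tau$. Take $\theta$ with $\mu(\theta)\le\tau/4$ and with a very small mesh. Remove its weights one by one, from the first, until the sum of the squares removed exceeds $\frac12$. All the normalized tails obtained have mesh at most $2\delta(\theta)\le\tau$. Removing $\theta_l$ decreases $\mu$ by at least $\tau\theta_l^2$. The last tail therefore satisfies $\mu\le-\tau/4$. As its mesh is arbitrarily small, this contradicts $\liminf\mu=0$.

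We now work along a sequence of such evaluations with $\tau\to0$, and write $\eps:=\theta_1$. Then
\begin{equation}\label{eq:mu}
\mu(\theta)\to0,\qquad\mu(\theta')\ge\mu(\theta)-o(\eps^2).
\end{equation}
Let $q$ be a minimizer in the definition of $\mu(\theta)$, and $p:=\pi(q)$. By the choice of $Q$, $q\to\bar q$.

(ii) \textit{Choice of the mixed action.} Let $(\bar x,\bar m)$ attain $\bar h$. Each $\bar m_i$ lies in the range of $D\pi(\bar q)sD\pi(\bar q)^\top$. Hence $\bar m_i=D\pi(\bar q)z_i$, with
\[
\sum_iz_i=0,\qquad S:=\sum_{i:\,\bar x_i>0}z_iz_i^\top/\bar x_i\le s .
\]
Put $\rho:=(1-\eta)^2$ and $g_j:=\rho\sum_i(D\pi(q)z_i)\cdot a_{ij}$. By continuity of $O_2$ on the chart,
\[
g_*:=\min_{y\in O_2(p)}g\cdot y\longrightarrow\rho\bar h .
\]
Since $\gamma(p)\to\gamma(\bar p)>0$, we eventually have $\eps|g|/\eta\le\gamma(p)$. By \eqref{eq:hoffman} and $u(p)=0$, the matrix game $(p\cdot a_{ij}+\eps g_j/\eta)$ then has value at least $\eps g_*/\eta$. (This is a quantitative form of the marginal value formula of Mills \cite{Mills}.) Let $\tilde x$ be optimal for Player 1 in this game.

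By continuity of $O_1$, there is eventually $x\in O_1(p)$ with $x\ge(1-\eta)\bar x$. Then $\hat x:=(1-\eta)x+\eta\tilde x$ satisfies $\hat x\ge\rho\bar x$ and
\begin{equation}\label{eq:stage}
\sum_i\hat x_i\,p\cdot a_{ij}+\eps g_j\ge\eps g_*\quad\text{for all }j .
\end{equation}

(iii) \textit{Choice of the revelation.} Define a random pair $(\iota,\zeta)$ in $I\times\R^r$ as follows.
\begin{itemize}
\item With probability $\rho$, $\iota$ has law $\bar x$ and $\zeta=z_\iota/\bar x_\iota$.
\item Otherwise, $\iota$ has law $(\hat x-\rho\bar x)/(1-\rho)$ and $\zeta$ is independent of $\iota$, with a fixed centered law of finite support and covariance $(s-\rho S)/(1-\rho)$.
\end{itemize}
Thus $\iota$ has law $\hat x$, $\zeta$ is bounded and centered with covariance $s$, and $\E[\zeta\one_{\iota=i}]=\rho z_i$. Let
\[
\beta_\eps:=\eps^{-2}\big(\E[\pi(q+\eps\zeta)]-p\big),\quad\text{so that}\quad\beta_\eps\to\bar\beta .
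\]
Fix $M$ so large that $\bar p-\bar\beta/M\in\ri F$, and put
\[
P':=\pi(q+\eps\zeta)-\beta_\eps/M,\qquad P:=(1-M\eps^2)\,\pi(q+\eps\zeta)+M\eps^2P'.
\]
Then $P'\to\bar p-\bar\beta/M$ uniformly. Eventually $P'$ and $P$ take their values in $F$. Moreover $\E[P]=p$ and $P=p+\eps D\pi(q)\zeta+O(\eps^2)$. By \eqref{eq:stage},
\[
\min_j\E[P\cdot a_{\iota j}]\ge\eps\big(\rho\bar h+o(1)\big).
\]

(iv) \textit{Conclusion.} We apply \eqref{eq:dpp}, with $V_{\theta^+}=\sqrt{1-\eps^2}\,V_{\theta'}$. The concavity of $V_{\theta'}$ and the definition of $\mu(\theta')$ give
\begin{align*}
\varphi(q)+\mu(\theta)\ge{}&\eps^2\rho\bar h+M\eps^2\,\psi(\bar p-\bar\beta/M)+o(\eps^2)\\
&+\sqrt{1-\eps^2}\,(1-M\eps^2)\Big(\varphi(q)+\tfrac{\eps^2}2\,s:D^2\varphi+\mu(\theta')\Big).
\end{align*}
Insert \eqref{eq:mu}, divide by $\eps^2$, and use $\varphi(q)\to\psi(\bar p)$. We get
\[
\tfrac12\psi(\bar p)\ge\rho\bar h+\tfrac12\,s:D^2\varphi+M\big(\psi(\bar p-\bar\beta/M)-\psi(\bar p)\big).
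\]
Letting $M\to\infty$ and then $\eta\to0$ yields \eqref{eq:super}.
\end{proof}

\subsection{Verification}

A martingale may spend positive time on a Lebesgue-null subset of a chart, whereas \eqref{eq:super} holds only almost everywhere. The next lemma, proved in Appendix \ref{app:drift}, deals with this difficulty.

Let $X$ be a bounded c\`adl\`ag martingale in $\R^d$, and let $w:\R^d\to\R$ be concave and Lipschitz. We denote by $A^w$ the non-decreasing predictable process such that $w(X)+A^w$ is a martingale, and by $\alpha^w$ the density of its absolutely continuous part.

\begin{Lemma}\label{lem:drift}
Let $\pi(q)=(q,f(q))$, $q\in U\subseteq\R^r$, be a smooth graph in $\R^d$, and let $g:U\times\Sp\to\R$ be continuous. Assume that, for a.e. $q$, $\mathcal Lw(q,s)\le-g(q,s)$ for all $s$. Let $q_t$ be the vector of the first $r$ coordinates of $X_t$, and $s_t$ the corresponding block of $c_t$. Then, a.e. on $\{X_t\in\pi(U)\}$,
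\[
c_t=D\pi(q_t)\,s_t\,D\pi(q_t)^\top\qquad\text{and}\qquad\alpha^w_t\ge g(q_t,s_t).
\]
\end{Lemma}

\begin{Proposition}\label{prop:verif}
Let $w$ be a supersolution and $T>0$. Let $X$ be a c\`adl\`ag martingale on $[0,T]$ with values in $\Gamma$ and mean $p$, such that $X_t\in Z$ for $t<T$. Then
\[
\E\int_0^Th(X_t,c_t)\,dt\le\sqrt T\,w(p).
\]
\end{Proposition}

\begin{proof}
Let $F$ be the face with $p\in\ri F$. A probability measure on $\Gamma$ with barycenter in $F$ is carried by $F$, so $X$ stays in $F$. We argue by induction on $d:=\dim F$. If $d=0$, then $c=0$ and the claim is clear.

(i) Let $d\ge1$, and identify the affine hull of $F$ with $\R^d$. For $L>0$ put
\[
w_L(z):=\sup_{z'\in F}\big(w(z')-L|z-z'|\big),\qquad z\in\R^d .
\]
This function is concave and Lipschitz, and $w_L\ge w$ on $F$. Let $F_L$ be the interior of $\{z\in F:w_L(z)=w(z)\}$. Since $w$ is locally Lipschitz in $\ri F$, the sets $F_L$ increase to $\ri F$.

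Fix $\lambda>0$. The operator $\mathcal L$ is positively homogeneous in $s$. Applying \eqref{eq:super} to $\lambda^2s$, we see that on any chart with range in $F_L$ the hypothesis of Lemma \ref{lem:drift} holds for $w_L$, with
\[
g(q,s)=\frac{h_\pi(q,s)}{\lambda}-\frac{w(\pi(q))}{2\lambda^2}.
\]
Countably many such charts cover $Z\cap F_L$ up to a finite set. When $X_t$ is in this finite set, $c_t=0$ a.e. by the occupation times formula. As $\alpha^{w_L}\ge0$ and $w_L\ge0$ on $F$, we conclude that
\[
\lambda\,\alpha^{w_L}_t+\frac{w_L(X_t)}{2\lambda}\ge\one_{\{X_t\in F_L\}}h(X_t,c_t)\quad\text{a.e.}
\]
This holds simultaneously for all rational $\lambda$, hence for $\lambda=\sqrt{T-t}$. Therefore
\[
\sqrt{T-t}\;w_L(X_t)+\int_0^t\one_{\{X_s\in F_L\}}h(X_s,c_s)\,ds
\]
is a supermartingale.

Let $\tau:=\inf\{t:X_t\notin\ri F\}\wedge T$. We apply optional sampling, use $\E[w_L(X_0)]\le w_L(p)$, and let $L\to\infty$. This gives
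\begin{equation}\label{eq:tau}
\E\Big[\int_0^\tau h(X_t,c_t)\,dt+\sqrt{T-\tau}\;w(X_\tau)\Big]\le\sqrt T\,w(p).
\end{equation}

(ii) On $\{\tau<T\}$, the point $X_\tau$ lies in a face of dimension less than $d$. Under a regular conditional law given $\mathcal F_\tau$, the process $(X_{\tau+t})_{t\le T-\tau}$ is a martingale started at $X_\tau$ which stays in $Z$ before its terminal time. Since $c$ is a functional of the path, the induction hypothesis gives
\[
\E\Big[\int_\tau^Th(X_t,c_t)\,dt\,\Big|\,\mathcal F_\tau\Big]\le\sqrt{T-\tau}\;w(X_\tau).
\]
Together with \eqref{eq:tau}, this proves the claim.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{th:main}]
Propositions \ref{prop:super} and \ref{prop:verif} give $\Psi(p_0)\le\psi(p_0)$, which is (i). Under Assumption \ref{ass}, the inequalities of Proposition \ref{prop:upper} must then be equalities. This proves (ii), the supremum being attained by the law of Proposition \ref{prop:limit}.
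\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
The convergence follows from Remark \ref{rem:ass} (ii). If $p_0$ is not interior to an interval on which $\Cav u$ is affine, it is an extreme point of $\Gamma$, and $\Psi(p_0)=0$. Otherwise $\Gamma=[\alpha,\beta]$ is the maximal such interval.

(i) The charts are open subsets of $Z$, and they cover $Z$ up to a finite set. For fixed $x$, exchange the maximum over $m$ and the minimum over $y$ in the definition of $h$. By the Cauchy--Schwarz inequality, $h_\pi(p,s)=\sigma(p)\sqrt s$. Optimizing over $s$ in \eqref{eq:super}, we find that a bounded concave $w\ge0$ is a supersolution if and only if $-ww''\ge\sigma^2$ a.e.

(ii) Problem \eqref{eq:ode} has a solution $\chi$ in the stated class. If $\sigma=0$ a.e., take $\chi=0$. Otherwise minimize
\[
\int_\alpha^\beta\big(\tfrac12(\chi')^2-\sigma^2\log\chi\big)
\]
over the non-negative $\chi\in H^1_0(\alpha,\beta)$. As $\sigma$ is bounded, this functional is proper, coercive and weakly lower semicontinuous. It does not increase when $\chi$ is replaced by its concave envelope. There is thus a concave minimizer, which is positive in $(\alpha,\beta)$, and \eqref{eq:ode} is its Euler--Lagrange equation.

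(iii) Every supersolution $w$ dominates every solution $\chi$. Indeed, on a component of $\{w<\chi\}\cap(\alpha,\beta)$ we have $w''\le\chi''$ a.e., and the singular part of $w''$ is non-positive. So $w-\chi$ is concave there, with non-negative limits at both ends, which is impossible. In particular $\chi$ is unique, and $\psi\ge\chi$.

Finally, $\chi$ is a supersolution, so $\Psi(p_0)\le\chi(p_0)$ by Proposition \ref{prop:verif}. Since $\psi(p_0)=\Psi(p_0)$, we obtain $\Psi(p_0)=\chi(p_0)$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:h}}\label{app:h}

(i) The function $h$ is semialgebraic, hence Borel. Taking $m=0$ shows that $h\ge0$, and the homogeneity is clear. For $(x,m)\in B(c)$, the Cauchy--Schwarz inequality gives $\sum_i|m_i|\le(\tr c)^{1/2}$.

Let $\delta:=|c-c'|>0$, so that $c\le c'+\delta\,\mathrm{Id}$, and put $T:=c'(c'+\delta\,\mathrm{Id})^{-1}$. If $(x,m)\in B(c)$, then
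\[
(x,Tm)\in B(c')\qquad\text{and}\qquad(x,m-Tm)\in B(\delta\,\mathrm{Id}).
\]
Hence $h(p,c)\le h(p,c')+C\sqrt\delta$, and we conclude by symmetry.

(ii) By (i) we may fix $c$. The function $R$ is continuous on $\Sigma\times(\R^K)^I$, so $h(\cdot,c)$ is upper semicontinuous on $\Sigma$ by compactness of $B(c)$.

Let $(x,m)$ attain $h(p,c)$, and let $\eta\in(0,1)$. For $p'\in\Sigma$ close to $p$, there is $x'\in O_1(p')$ with $x'\ge(1-\eta)x$. Then $(x',(1-\eta)m)\in B(c)$. This gives the lower semicontinuity. \qed

\subsection{Proof of Lemma \ref{lem:drift}}\label{app:drift}

Write points of $\R^d$ as $z=(q,y)$, and let $\mathsf n(z):=y-f(q)$. It suffices to argue on $H_0:=\{X_{t-}\in\pi(Q)\}$, where $Q\subset U$ is a closed ball. Choose $\chi\in C_c^\infty(U\times\R^{d-r})$ equal to $1$ on a neighborhood $\mathcal N$ of $\pi(Q)$.

(i) \textit{Tangency.} The semimartingale $(\chi\mathsf n)(X)$ vanishes when $X$ is on the graph. By the occupation times formula, $D\mathsf n\,c_t\,D\mathsf n^\top=0$ a.e. on $H_0$. The range of $c_t$ is therefore tangent to the graph, which is the first assertion.

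(ii) \textit{Selection of a supergradient.} Fix $s_0\in\Sp$ and $\eta>0$. The derivative $w'(z;e)$ is the minimum of $\xi\cdot e$ over the supergradients $\xi$ at $z$. Let $\xi(q)$ be the $y$-component of the supergradient of least norm at $\pi(q)$ which attains $w'(\pi(q);-\beta(q,s_0))$. It is bounded and Borel. For a.e. $q$ near $Q$ and all $s$ with $|s-s_0|\le\eta$, the hypothesis gives
\begin{equation}\label{eq:linear}
\tfrac12\,s:D^2(w\circ\pi)(q)-\tfrac12\,\xi(q)\cdot\big(s:D^2f(q)\big)\le-g(q,s)+C\eta,
\end{equation}
where $C$ does not depend on $s_0$ or $\eta$.

(iii) \textit{Smoothing along the graph.} Let $\varrho_\delta$ be an even mollifier on $\R^r$, supported in the ball of radius $\delta$. A subscript $\delta$ on $w\circ\pi$ or $\xi$ denotes convolution with $\varrho_\delta$. For $|v|\le\delta$, put
\[
T_v(z):=z+\chi(z)\big(v,f(q+v)-f(q)\big).
\]
Then $|T_v(z)-z|+|D^2T_v(z)|\le C\delta$. Since $w$ is concave and Lipschitz, there is a constant $C_1$ such that
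\[
W(z):=\int w(T_vz)\,\varrho_\delta(v)\,dv-C_1\delta|z|^2
\]
is concave. Moreover $W\to w$ locally uniformly as $\delta\to0$.

On $\mathcal N$ we have $T_vz=\pi(q+v)+(0,\mathsf n(z))$. The supergradient inequality at $\pi(q+v)$ thus gives
\[
W(z)\le\Theta(z):=(w\circ\pi)_\delta(q)+\xi_\delta(q)\cdot\mathsf n(z)-C_1\delta|z|^2\quad\text{on }\mathcal N,
\]
with equality on the graph. Outside a neighborhood of $\pi(Q)$, we modify $\Theta$ into a smooth function on $\R^d$ which dominates $W$ on the range of $X$.

The singular part of the Hessian of the semiconcave function $w\circ\pi$ is non-positive. By (i) and \eqref{eq:linear}, a.e. on $H:=H_0\cap\{|s_t-s_0|\le\eta\}$,
\begin{align}
\tfrac12\,c_t:D^2\Theta(X_t)&\le\tfrac12\,s_t:D^2(w\circ\pi)_\delta(q_t)-\tfrac12\,\xi_\delta(q_t)\cdot\big(s_t:D^2f(q_t)\big)\notag\\
&\le-g(q_t,s_t)+C\eta+o(1),\label{eq:theta}
\end{align}
where $o(1)$ tends to $0$ uniformly as $\delta\to0$.

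(iv) \textit{Comparison of the drifts.} The semimartingale $Y:=\Theta(X)-W(X)$ is non-negative, and $Y_-=0$ on $H_0$. By the Tanaka--Meyer formula \cite[Chapter IV]{Protter},
\[
\int\one_{\{Y_-=0\}}\,dY=\sum\one_{\{Y_-=0\}}\Delta Y+\tfrac12L^0,
\]
where $L^0$ is the local time of $Y$ at $0$. Combining this with It\^o's formula for $\Theta(X)$, we get
\begin{align*}
\int\one_{H_0}\,dW(X)={}&\int\one_{H_0}\nabla\Theta(X_-)\cdot dX+\tfrac12\int\one_{H_0}D^2\Theta(X_-):d\langle X^c\rangle\\
&+\sum\one_{H_0}\big(\Delta W(X)-\nabla\Theta(X_-)\cdot\Delta X\big)-\tfrac12\int\one_{H_0}\,dL^0 .
\end{align*}
On $\pi(Q)$, $\nabla\Theta$ is a supergradient of $W$, so the sum is non-increasing. Taking compensators and densities, we find $\alpha^W_t\ge-\frac12c_t:D^2\Theta(X_t)$ a.e. on $H_0$. Since $A^W$ is non-decreasing, \eqref{eq:theta} shows that
\[
W(X_t)+\int_0^t\one_H\big(g(q_r,s_r)-C\eta-o(1)\big)\,dr
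\]
is a supermartingale.

Let $\delta\to0$. The same property then holds for $w$, without the term $o(1)$. Hence $\alpha^w_t\ge g(q_t,s_t)-C\eta$ a.e. on $H$. We conclude by letting $s_0$ range over a countable dense set and $\eta\to0$. \qed

\end{document}
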